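\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mV}{\mathrm{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Gbar}{\overline{\Gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE Invisible crack networks and the range\\[6pt] of the acoustic far field map}
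\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.} We study what far field data reveal about a network of sound hard cracks in $\R^3$ when the number of cracks is not bounded a priori. We prove that any finite network can be completed by a sequence of disjoint smooth cracks, of arbitrarily small total area, so that its far field operator is exactly a prescribed one at every wavenumber of a given countable set. The only constraints are reciprocity, conservation of energy and a decay condition expressing that the scatterer is bounded. This characterizes the range of the far field map and shows that uniqueness with complete data fails for countable networks. Prescribing the zero operator gives a perfect passive cloak, valid for all incident waves and made only of rigid walls in a homogeneous fluid. Countability is optimal: no non empty network is invisible at uncountably many wavenumbers. For finite networks, it follows that no continuous function of data at finitely many frequencies can measure the local crack density.

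\section{Introduction}

We are concerned with the information that acoustic far field data carry about a network made of many cracks. In \cite{ACHN}, Audibert, Chesnel, Haddar and Napal observed that the factorization method no longer resolves the cracks when the network is dense, and proposed to image the local crack density instead. They built one indicator from a band of frequencies and another from a single frequency, leaving open whether the second one quantifies the density. In their experiments, only the first remained sensitive to it for dense networks. Behind this lies a question which does not depend on any algorithm. Which far field operators can a crack network produce, and what do they say about the cracks located in a given region?

For scatterers with finitely many regular components, complete data at one frequency are enough for uniqueness. See \cite{KiKr,CoKr} for obstacles, and \cite{Eller,Ales} for the electrostatic crack problem. The reconstruction is exponentially unstable even under a priori bounds \cite{DiRo}. The recent counterexamples to uniqueness for impenetrable obstacles \cite{New1,New2,New3} concern a single incident wave. The known examples of exact invisibility for all incident waves rely on special media, such as the singular anisotropic materials of transformation optics \cite{GLU,PSS,GKLU1} or potentials without compact support \cite{GrNo}. With regular isotropic materials one obtains approximate cloaks \cite{GKLU2}, or invisibility for finitely many directions of incidence and observation \cite{BCN}. With rigid walls alone, an approximate cloak was constructed in \cite{CHN} for a waveguide having one propagating mode.

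In this work we answer the above question in dimension three, for networks of countably many disjoint cracks with finite total area. We choose freely a finite network, a countable set of wavenumbers and, for each of them, the far field operator of some lossless reciprocal scatterer contained in a fixed ball. Theorem \ref{th:main} shows that a surrounding family of cracks with arbitrarily small area makes the whole network produce exactly these operators. The direct problem remains uniquely solvable with finite energy, and no crack encloses a cavity. For instance, a given crack can be made perfectly invisible, from all directions, at all rational wavenumbers. We deduce a necessary and sufficient condition for an operator to be the far field operator of a network. We also prove that invisibility cannot occur on an uncountable set of wavenumbers. Truncating the construction gives finite networks, as considered in \cite{ACHN}. For them, it shows that any guarantee on the crack density drawn from noisy data at finitely many frequencies requires a priori information.

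The added cracks are the walls of thin pipes, open at both ends. Near a resonance, such a pipe couples the values of the field at its two ends, with a real coefficient of either sign. A layer of pipes therefore imitates any real symmetric integral operator on a sphere, in particular the one which turns the present scatterer into the desired one. The main difficulty is to make the imitation exact while keeping the energy finite, because thinner pipes are more accurate but store more energy. We resolve it by a Newton iteration on nested spheres, in which an error of size $\eps$ is corrected with pipes of radius $\eps^{2/3}$.

Several ingredients have well known ancestors. Tuned thin resonators are the tool of \cite{CHN}. The synthesis of non local terms by thin connections appears in \cite{CaSe}, and that of response matrices of discrete networks at one frequency in \cite{MiSe}. The exact cancellation of a field by singularities accumulating on a closed curve goes back to Wolff \cite{Wolff}, and our iteration follows the usual pattern of Newton schemes with a loss of analyticity. The proof needs thin pipes which scatter weakly and can avoid each other, so it does not cover the planar case.

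The article is organized as follows. Section \ref{sec:setting} defines the scattering problem and states the main theorem. In Section \ref{sec:pipe} we analyze a single pipe. Section \ref{sec:constr} is devoted to the construction of the network. In Section \ref{sec:cons} we draw the consequences for the inverse problem and show that the countability assumption is sharp. Three auxiliary results are proved in the appendix.

\section{Setting of the problem}\label{sec:setting}

We denote by $B_r$ and $S_r$ the open ball and the sphere of $\R^3$ with center $0$ and radius $r$. A \emph{crack} is a smooth, compact, connected and orientable surface with non empty boundary, embedded in $\R^3$. The complement of finitely many disjoint cracks is connected.

\begin{definition}
A network is a bounded union $\Gamma$ of at most countably many cracks, each at positive distance from the union of the others, such that $\Gamma$ has finite area and $\Gbar$ has zero volume.
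\end{definition}

\noindent Let $B\supset\Gbar$ be a ball centered at $0$. The energy space $\mV(\Gamma)$ is the closure in $\mH^1(B\setminus\Gbar)$ of the union of the spaces $\mH^1(B\setminus\Gamma')$, where $\Gamma'$ runs over the finite subnetworks of $\Gamma$. Its elements may jump across every crack, but no wall is placed where the cracks accumulate. For the networks built below, this agrees with the usual formulation in terms of special functions of bounded variation (Proposition \ref{prop:SBV}). Gradients are always taken off $\Gbar$.

Let $k>0$. A \emph{wave} in an open set is a solution of $\Delta v+k^2v=0$ in this set. We set $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$ and normalize the far field pattern of an outgoing wave by
\[
u(r\theta)=\frac{e^{ikr}}{4\pi r}\big(u^\infty(\theta)+O(1/r)\big).
\]
The outgoing Dirichlet-to-Neumann map $\Lambda$ on $\partial B$ is symmetric and satisfies (see \cite{Nede})
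\begin{equation}\label{eq:DtN}
\Re\int_{\partial B}\overline u\,\Lambda u\le0,\qquad \Im\int_{\partial B}\overline u\,\Lambda u=\frac{k}{16\pi^2}\|u^\infty\|^2_{\mL^2(\Sph)}.
\end{equation}
Let $v$ be a wave in a neighbourhood of $\Gbar$. Take $\chi\in\mathcal C_c^\infty(B)$ supported in this neighbourhood and equal to one near $\Gbar$, and set
\[
b(u,\vf)=\int_B\big(\nabla u\cdot\nabla\vf-k^2u\vf\big)-\int_{\partial B}\vf\,\Lambda u,\qquad
\rho_v(\vf)=-\int_B\big(\nabla v\cdot\nabla(\chi\vf)-k^2v\chi\vf\big).
\]
The functional $\rho_v$ does not depend on $\chi$ and vanishes on $\mH^1(B)$. The form $b$ and the pairings $\langle\cdot,\cdot\rangle$ are bilinear. The scattering of an incident wave $u_i$ is described by the problem
\begin{equation}\label{eq:direct}
\mbox{Find }u_s\in\mV(\Gamma)\mbox{ such that }\quad b(u_s,\vf)=\rho_{u_i}(\vf)\quad\mbox{ for all }\vf\in\mV(\Gamma).
\end{equation}
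This is the weak form of the Helmholtz equation for $u=u_i+u_s$, with $\partial_\nu u=0$ on both sides of each crack and $u_s$ outgoing. We say that $k$ is \emph{regular} for $\Gamma$ if \eqref{eq:direct} has a unique solution whenever $u_i$ is a wave in some ball $B_r\supset\Gbar$. For a finite network, every $k$ is regular by the Fredholm alternative and the Rellich lemma, and $u_i$ only needs to be defined near $\Gamma$. At a regular wavenumber, the far field operator $F_\Gamma(k)$ maps $g\in\mL^2(\Sph)$ to the pattern $u_s^\infty$ associated with $u_i(x)=\int_{\Sph}g(\theta)e^{ik\theta\cdot x}\,ds(\theta)$.

Let $(Y_\alpha)$ be an orthonormal basis of real spherical harmonics. We write $l$, $l'$ for the degrees of $Y_\alpha$, $Y_{\alpha'}$, and set $\mathsf j_\alpha(x)=j_l(k|x|)Y_\alpha(x/|x|)$ and $\mathsf h_\alpha(x)=h^{(1)}_l(k|x|)Y_\alpha(x/|x|)$. We recall from \cite{CoKr} that, locally uniformly for $t>0$,
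\begin{equation}\label{eq:Bessel}
j_l(t)=\frac{t^l}{(2l+1)!!}\big(1+O(1/l)\big),\qquad h_l^{(1)}(t)=\frac{(2l-1)!!}{i\,t^{l+1}}\big(1+O(1/l)\big).
\end{equation}
With an operator $F$ on $\mL^2(\Sph)$ we associate the matrix
\[
T_{\alpha\alpha'}=\frac{ik}{16\pi^2}\,i^{\,l-l'}\int_{\Sph}Y_\alpha\,FY_{\alpha'}.
\]
If $F$ is a far field operator, the incident wave $\mathsf j_{\alpha'}$ produces the scattered field $\sum_\alpha T_{\alpha\alpha'}\mathsf h_\alpha$.

\begin{definition}\label{def:adm}
The operator $F$ is admissible for $(k,r)$ if $T$ is symmetric, if $I+2T$ is unitary and if there is $C>0$ such that
\begin{equation}\label{eq:decay}
|T_{\alpha\alpha'}|\le C\,\frac{(kr)^{l+l'}}{(2l+1)!!\,(2l'+1)!!}\qquad\mbox{for all }\alpha,\alpha'.
\end{equation}
\end{definition}

\noindent The first two conditions are reciprocity and conservation of energy. The zero operator is admissible. So is the far field operator of any sound soft obstacle, sound hard obstacle or non absorbing medium compactly contained in $B_r$. The classical proof also applies to networks.

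\begin{proposition}\label{prop:nec}
If $\Gbar\subset B_r$ and $k$ is regular for $\Gamma$, then $F_\Gamma(k)$ is admissible for $(k,r)$.
\end{proposition}
\begin{proof}
Let $u$, $u'$ be total fields for entire incident waves. Testing \eqref{eq:direct} with cut-offs of $u$, $u'$ and $\overline u$ gives $\int_{S_r}(u\,\partial_ru'-u'\partial_ru)=0$ and $\Im\int_{S_r}\overline u\,\partial_ru=0$. Hence $I+2T$ is a symmetric isometry, and so it is unitary. Take $r'<r$ with $\Gbar\subset B_{r'}$. By the closed graph theorem, $\|u_s\|_{\mL^2(S_{r'})}\le C\sup_{B_{r'}}|u_i|$. Choosing $u_i=\mathsf j_{\alpha'}$ and using \eqref{eq:Bessel}, we obtain \eqref{eq:decay}.
\end{proof}

\noindent Our main result says that there is no other constraint, even if part of the network is imposed and countably many wavenumbers are treated at once.

\begin{theorem}\label{th:main}
Let $0<R_0<R_1$, let $\delta>0$ and let $\Gamma_0\subset B_{R_0}$ be a finite network. Let $\K\subset(0,+\infty)$ be finite or countable and, for each $k\in\K$, let $F_*(k)$ be admissible for $(k,R_0)$. Then there are $R\in(R_0,R_1)$ and a network $\Gamma\supset\Gamma_0$ with the following properties.
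\begin{itemize}
\item[i)] The added cracks lie in $\{R_0<|x|<R\}$, accumulate only on $S_R$ and have total area less than $\delta$.
\item[ii)] Every $k\in\K$ is regular for $\Gamma$, and $F_\Gamma(k)=F_*(k)$. If $F_*(k)=0$, the scattered field vanishes outside $\overline{B_R}$ for every incident wave defined near $\overline{B_R}$.
\item[iii)] There are finite networks $\Gamma_n$ increasing to $\Gamma$ such that, for every $k\in\K$, their scattered fields converge in $\mV(\Gamma)$ to those of $\Gamma$, and $F_{\Gamma_n}(k)\to F_*(k)$ in operator norm.
\end{itemize}
\end{theorem}

\noindent In the proof, which occupies the next two sections, we take $B=B_{2R_1}$.

\section{Scattering by a thin open pipe}\label{sec:pipe}

In this section we study one pipe in free space. We fix a finite set $\K_0$ of wavenumbers and a length $\ell>\max(10R_1,2\pi/\min\K_0)$ such that
\begin{equation}\label{eq:ell}
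k^2-\kappa^2\notin(\pi/\ell)^2\,\Z\qquad\mbox{for all distinct }k,\kappa\in\K_0.
\end{equation}
The complexity of the geometry is measured by a number $N\ge1$, and it is essential that all constants be polynomial in $N$. Accordingly, $X\lesssim Y$ and $X=O(Y)$ mean from now on that $|X|\le CN^CY$, where $C$ depends only on $\K_0$, $\ell$ and $R_1$. A positive number is called \emph{small} if it is less than $1/(CN^C)$ for a sufficiently large constant $C$ of this kind.

\subsection{Geometry and one dimensional model}

An \emph{$N$-arc} is a smooth curve $c:(-1/N,\ell+1/N)\to\R^3$, parametrized by arc length, with curvature at most $N/2$, whose open normal discs of radius $1/N$ are pairwise disjoint and contained in $B_{R_1}$. The union $U$ of these discs is the \emph{sleeve} of the arc, and $c(0)$, $c(\ell)$ are its \emph{ends}.

Choose a design wavenumber $\kappa\in\K_0$, a mode number $q\in\{1,2\}$, a detuning $\tau$ close to zero and a small radius $a$. Define $\gamma>0$ and the profile $\omega$ by
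\[
\gamma^2=\kappa^2+\tau-(q\pi/\ell)^2,\qquad \omega(s)=\frac{\cosh(\gamma(s-\ell/2))}{\cosh(\gamma\ell/2)}.
\]
The \emph{pipe} is the crack
\[
P=\{c(s)+\zeta\;;\ 0\le s\le\ell,\ \zeta\perp c'(s),\ |\zeta|=a\,\omega(s)\}.
\]
Its area is $O(a)$. We call $D$ the region inside it, given by $0<s<\ell$ and $|\zeta|<a\omega(s)$. The two end discs of $D$ are not part of the crack. We set $\mV=\mH^1(B\setminus P)$ and write $u^\circ(s)$ for the mean of $u\in\mV$ over the cross section of $D$ at $s$. A function $\vf\in\mH^1_0(0,\ell)$ is identified with the element of $\mV$ equal to $\vf(s)$ in $D$ and to zero elsewhere. The cut-off $\chi$ is supported in $U$ and equal to one near $\overline D$.

The model operator is $L\vf=-\omega^{-2}(\omega^2\vf')'$, with Dirichlet conditions, in $\mL^2((0,\ell),\pi\omega^2ds)$. Since $L(\vf/\omega)=(-\vf''+\gamma^2\vf)/\omega$, its eigenvalues are $\kappa^2+\tau+(\pi/\ell)^2(j^2-q^2)$, $j\ge1$. The normalized eigenfunction for the eigenvalue $\kappa^2+\tau$ is
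\[
\psi(s)=\sqrt{\frac{2}{\pi\ell}}\;\frac{\sin(q\pi s/\ell)}{\omega(s)}.
\]
Let $\Pi$ be the orthogonal projection on $\psi$. By \eqref{eq:ell}, there is $\tau_0\in(0,1/2)$ such that $L-k^2+e\Pi$ has a uniformly bounded inverse from $\mL^2(0,\ell)$ to $\mH^2(0,\ell)$ in each of the following cases:
\begin{equation}\label{eq:cases}
\begin{array}{llll}
\mbox{(a)}&k\in\K_0\setminus\{\kappa\},&|\tau|\le\tau_0,&e=0;\\
\mbox{(b)}&k=\kappa,&\tau=\tau_0,&e=0;\\
\mbox{(c)}&k=\kappa,&|\tau|\le\tau_0,&e=1.
\end{array}
\end{equation}

\begin{lemma}\label{lem:thin}
For every $u\in\mV$ there is $u_0\in\mH^1(B)$ such that $u_0=u$ outside $D$ and $\|u_0\|_{\mH^1(B)}\lesssim\|u\|_\mV$. Moreover, for every wave $v$ in $U$ and every $\vf\in\mH^2(0,\ell)\cap\mH^1_0(0,\ell)$,
\begin{gather}
|u^\circ(0)|+|u^\circ(\ell)|\lesssim a^{-1/2}\|u\|_\mV,\qquad \|\rho_v\|_{\mV'}\lesssim a\,\sup_U|v|,\label{eq:ends}\\
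b(u,\vf)=\pi a^2\big[u^\circ\vf'\big]_0^\ell+\int_Du\,(L\vf-k^2\vf)+O\big(a^2\|u\|_{\mH^1(D)}\|\vf\|_{\mH^2(0,\ell)}\big).\label{eq:reduction}
\end{gather}
\end{lemma}
\begin{proof}
Express $\zeta$ in a parallel normal frame along $c$. The metric is then $\mathfrak g^2ds^2+|d\zeta|^2$, with $\mathfrak g=1-\zeta\cdot c''(s)=1+O(a)$ near $D$. In the variables $(s/a,\zeta/(a\omega))$, which are uniformly bi-Lipschitz up to the factor $a$, the set $D$ is a straight cylinder of radius one. Cover it with overlapping pieces of unit size. The exterior neighbourhood of each piece is connected and uniformly Lipschitz. Extend $u$ from this neighbourhood by an extension operator which preserves constants, and glue the extensions with a partition of unity. By the Poincar\'e inequality, the $\mL^2$ norms of the resulting function and of its gradient are controlled separately. Both bounds are therefore invariant under scaling, which gives $u_0$.

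On the end discs, $u$ and $u_0$ have the same trace, and this trace is bounded in $\mL^4$ by $C\|u_0\|_{\mH^1(B)}$. H\"older's inequality yields the first estimate of \eqref{eq:ends}. Next, $\rho_v(u)=\rho_v(u-u_0)$ is an integral over $D$. Since $D$ has volume $O(a^2)$ and $\sup_D|\nabla v|\lesssim\sup_U|v|$, we get the second estimate.

Finally, $\frac{d}{ds}u(s,a\omega\xi)=\partial_su+a\omega'\xi\cdot\nabla_\zeta u$ for $|\xi|<1$. Hence
\[
\int_D\nabla u\cdot\nabla\vf=\iint\mathfrak g^{-1}\partial_su\,\vf'\,ds\,d\zeta=\pi a^2\int_0^\ell\omega^2(u^\circ)'\vf'\,ds+O\big(a^2\|\nabla u\|_{\mL^2(D)}\|\vf'\|_{\mL^2(0,\ell)}\big).
\]
We integrate by parts, using $\omega(0)=\omega(\ell)=1$, and reinsert the volume element $\mathfrak g\,ds\,d\zeta$. This gives \eqref{eq:reduction}.
\end{proof}

\noindent To isolate the resonant mode we introduce
\[
m(u)=\frac1a\int_Du\,\psi,\qquad b_e(u,\vf)=b(u,\vf)+e\,m(u)\,m(\vf).
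\]
The mean of $\mathfrak g$ over each cross section is one. Consequently $m(\psi)=a$ and $|m(u)|\le\|u\|_{\mL^2(D)}$, and $m(u)m(\vf)=\int_Du\,\Pi\vf$ when $\vf$ depends only on $s$.

\begin{lemma}\label{lem:stab}
In each case of \eqref{eq:cases}, for small $a$, the form $b_e$ defines an isomorphism from $\mV$ to $\mV'$ whose inverse has norm $O(1)$.
\end{lemma}
\begin{proof}
Since $b_e$ is symmetric, it is enough to prove that $\|u\|_\mV\lesssim X$, where $X=\|b_e(u,\cdot)\|_{\mV'}$. Testing with $\overline u$ and using \eqref{eq:DtN}, we get
\begin{equation}\label{eq:Garding}
\|u\|_\mV\lesssim X+\|u_0\|_{\mL^2(B)}+\|u\|_{\mL^2(D)}.
\end{equation}
We estimate the last two terms by duality.

First take $\vf=\int_B\Phi(\cdot,y)\overline{u_0}(y)\,dy$. Then $b(u_0,\vf)=\|u_0\|^2_{\mL^2(B)}$ and $\|\vf\|_{\mH^2(B)}\lesssim\|u_0\|_{\mL^2(B)}$. The difference $b_e(u,\vf)-b(u_0,\vf)$ only involves integrals over $D$, and $\|\vf\|_{\mH^1(D)}\lesssim a^{2/3}\|\vf\|_{\mH^2(B)}$ because $\mH^1(B)\subset\mL^6(B)$. Thus
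\[
\|u_0\|_{\mL^2(B)}\lesssim X+a^{2/3}\|u\|_\mV.
\]
Next let $\vf$ solve $(L-k^2+e\Pi)\vf=\overline{u^\circ}$, and set $Z=\|u^\circ\|_{\mL^2(D)}$. We have $\|\vf\|_{\mH^2(0,\ell)}\lesssim Z/a$ and $\|\vf\|_\mV\lesssim Z$. Also $\|u-u^\circ\|_{\mL^2(D)}\lesssim a\|u\|_\mV$, by the Poincar\'e inequality in the cross sections. From \eqref{eq:ends} and \eqref{eq:reduction} we obtain $b_e(u,\vf)=Z^2+O(a^{1/2}Z\|u\|_\mV)$. Therefore
\[
\|u\|_{\mL^2(D)}\lesssim X+a^{1/2}\|u\|_\mV.
\]
For small $a$, the terms containing $\|u\|_\mV$ are absorbed by the left hand side of \eqref{eq:Garding}.
\end{proof}

\subsection{Tuning of the pipe}

For a wave $v$ in $U$, let $v_s$ be the field scattered by $P$, and set $\cF v=-(\Delta+k^2)v_s$. This distribution is supported in $P$, and $v_s=\Phi\cF v$. Here and below we write $(Gf)(x)=\langle f,G(x,\cdot)\rangle$ for a kernel $G$ and a distribution $f$. The next result says that a suitably tuned pipe acts as a rank one coupling between its ends at one wavenumber of $\K_0$, and is negligible at the others.

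\begin{proposition}\label{prop:pipe}
Consider an $N$-arc, $\kappa\in\K_0$, $\lambda\in[-1,1]$ and one of the two measures $\mu=\delta_{c(0)}\pm\delta_{c(\ell)}$. For $k\in\K_0$ set
\[
\sigma=\frac{\lambda}{1-i\lambda J}\ \mbox{ if }k=\kappa,\qquad\sigma=0\ \mbox{ if }k\ne\kappa,\qquad\mbox{where }J=\frac{\kappa}{16\pi^2}\int_{\Sph}|\langle\mu,e^{-i\kappa\theta\cdot x}\rangle|^2ds(\theta)\le\frac\kappa\pi.
\]
For every small $a$, one can choose $q$ and $\tau$ so that, for all $k\in\K_0$ and all waves $v$, $v'$ bounded by one in $U$,
\begin{equation}\label{eq:pipe}
\big|\langle\cF v,v'\rangle-\sigma\langle\mu,v\rangle\langle\mu,v'\rangle\big|\lesssim a^2+|\lambda|a^{1/2},\qquad\|\Phi\cF v\|_\mV\lesssim a+|\sigma|/a.
\end{equation}
\end{proposition}
\begin{proof}
Take $q=1$ for the sign $+$ and $q=2$ for the sign $-$. For $u\in\mV$, the definitions give
\begin{equation}\label{eq:Green}
\rho_{v'}(u)+b(u,\chi v')=\int_U(v'\nabla u-u\nabla v')\cdot\nabla\chi.
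\end{equation}
For $u=v_s$, the right hand side equals $\langle\cF v,v'\rangle$, and $b(v_s,\chi v')=\rho_v(\chi v')=0$. Hence $\langle\cF v,v'\rangle=\rho_{v'}(v_s)$. In cases (a) and (b), Lemma \ref{lem:stab} and \eqref{eq:ends} then give $\|v_s\|_\mV\lesssim a$ and $\langle\cF v,v'\rangle=O(a^2)$. This proves \eqref{eq:pipe} for $k\ne\kappa$ and any $|\tau|\le\tau_0$. With $\tau=\tau_0$, it also settles the case $|\lambda|\lesssim a^2$. We may therefore assume that $k=\kappa$ and that
\[
\eta:=a^{1/2}+a^2/|\lambda|
\]
is small.

Using case (c), define $y,z\in\mV$ by $b_1(y,\cdot)=\rho_v$ and $b_1(z,\cdot)=m$. Then $\|y\|_\mV\lesssim a$ and $\|z\|_\mV\lesssim1$. If $m(z)\ne1$, we have
\begin{equation}\label{eq:SM}
v_s=y+\frac{m(y)}{1-m(z)}\,z.
\end{equation}
Set $d_0=\pi\psi'(0)$, which does not depend on $\tau$. For $\vf=\psi$, formula \eqref{eq:reduction} reads
\begin{equation}\label{eq:testpsi}
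b(u,\psi)=-d_0a^2\big(u^\circ(0)\pm u^\circ(\ell)\big)+\tau a\,m(u)+O\big(a^2\|u\|_{\mH^1(D)}\big).
\end{equation}
Since $b(z,\psi)+a\,m(z)=a$, we deduce from \eqref{eq:testpsi} and \eqref{eq:ends} that
\[
1-m(z)=\frac{\tau}{1+\tau}+O(a^{1/2}).
\]
The number $m(z)$ is continuous in $\tau$, because the pipes are images of one of them by diffeomorphisms which depend smoothly on $\tau$ and equal the identity outside $U$. By the intermediate value theorem, we can fix $\tau$ such that
\begin{equation}\label{eq:tuning}
\Re\big(1-m(z)\big)=d_0^2a^2/\lambda.
\end{equation}
For this choice, $|\tau|+|1-m(z)|\lesssim\eta$.

The equation for $y$, tested with $\psi$, is $b(y+\chi v,\psi)+a\,m(y)=0$. The function $y+\chi v$ has norm $O(a)$ in $\mH^1(D)$. By \eqref{eq:ends}, its means on the end discs differ from $v(c(0))$ and $v(c(\ell))$ by $O(a^{1/2})$. Thus \eqref{eq:testpsi} and the symmetry of $b_1$ give
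\begin{equation}\label{eq:coupling}
\rho_v(z)=m(y)=d_0a\,\langle\mu,v\rangle+O(a\eta).
\end{equation}
Now apply \eqref{eq:Green} with $u=z$ and $v'=e^{-ik\theta\cdot x}$. The right hand side is $z^\infty(\theta)$, and $b(z,\chi v')=(1-m(z))\,m(v')=O(a\eta)$. Hence $z^\infty(\theta)=d_0a\langle\mu,v'\rangle+O(a\eta)$. Taking the imaginary part of $b_1(z,\overline z)=\overline{m(z)}$, we obtain from \eqref{eq:DtN}
\[
\Im m(z)=\frac{k}{16\pi^2}\|z^\infty\|^2_{\mL^2(\Sph)}=d_0^2a^2\big(J+O(\eta)\big).
\]
Together with \eqref{eq:tuning} and $|\sigma|\le|\lambda|\le1$, this yields $1-m(z)=d_0^2a^2\sigma^{-1}(1+O(\eta))\ne0$. We insert this and \eqref{eq:coupling} in \eqref{eq:SM}. We find $\|v_s\|_\mV\lesssim a+|\sigma|/a$ and
\[
\rho_{v'}(v_s)=O(a^2)+\sigma\big(\langle\mu,v\rangle\langle\mu,v'\rangle+O(\eta)\big).
\]
Since $|\sigma|\eta\le|\lambda|a^{1/2}+a^2$, the proof is complete.
\end{proof}

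\section{Construction of a network with prescribed far field operators}\label{sec:constr}

We first identify the operator on a sphere which converts one scatterer into another. We then imitate it by a layer of pipes, and finally we superpose infinitely many layers.

\subsection{Comparison of two Green functions on a sphere}

\begin{definition}
A kernel $G=\Phi+G_s$ is lossless outside $B_r$ if $G_s(x,y)$ is smooth and symmetric for $|x|,|y|>r$, is an outgoing wave in each variable, and if every density $f$ on a sphere $S$ with center $0$ and radius larger than $r$ satisfies
\begin{equation}\label{eq:lossless}
\Im\int_S\overline f\,Gf=\frac{k}{16\pi^2}\|(Gf)^\infty\|^2_{\mL^2(\Sph)}.
\end{equation}
\end{definition}

\noindent By the jump relation, \eqref{eq:lossless} means that $Gf$ has zero energy flux through the spheres lying between $S_r$ and $S$. The Green function of a finite network contained in $B_r$ is therefore lossless. If $F_*$ is admissible for $(k,R_0)$, with matrix $T$, we define
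\[
G_*(x,y)=\Phi(x,y)+ik\sum_{\alpha,\alpha'}T_{\alpha\alpha'}\,\mathsf h_\alpha(x)\,\mathsf h_{\alpha'}(y).
\]
By \eqref{eq:Bessel} and \eqref{eq:decay}, the series converges with all its derivatives for $|x|,|y|>R_0$. Recall that $\Phi(x,y)=ik\sum_\alpha\mathsf j_\alpha(x)\mathsf h_\alpha(y)$ for $|x|<|y|$. Between $S_{R_0}$ and $S$, the field $G_*f$ is thus a limit of finite combinations of the waves $\mathsf j_{\alpha'}+\sum_\alpha T_{\alpha\alpha'}\mathsf h_\alpha$. These combinations have zero flux because $I+2T$ is unitary. Hence $G_*$ is lossless outside $B_{R_0}$.

A lossless kernel $G$ defines on $S$ the single layer operator $\cS f=(Gf)|_S$. It is Fredholm of index zero from $\mH^s(S)$ to $\mH^{s+1}(S)$, and its null space consists of smooth functions. We call the radius of $S$ \emph{exceptional} for $G$ if $\c S$ is not invertible. There are at most countably many exceptional radii (Proposition \ref{prop:radii}).

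\begin{lemma}\label{lem:Q}
Let $G$, $G_*$ be lossless outside $B_r$, and let $S=S_\varrho$, where $\varrho>r$ is exceptional for neither kernel. Then $Q=\cS^{-1}-\cS_*^{-1}$ has a smooth, real and symmetric kernel. Moreover $I-\cS Q$ is injective on $\mathcal C(S)$, and
\begin{equation}\label{eq:Q}
G_*(x,y)=G(x,y)+\iint_{S\times S}G(x,x')\,Q(x',y')\,G_*(y',y)\,ds(x')\,ds(y')\qquad\mbox{for }|x|,|y|\ge\varrho.
\end{equation}
\end{lemma}
\begin{proof}
The operator $Q=\cS^{-1}(\cS_*-\cS)\cS_*^{-1}$ has a smooth kernel. It is symmetric because $\cS$ and $\cS_*$ are. Let $u$ be smooth on $S$. Outside $S$, the fields $G\cS^{-1}u$ and $G_*\cS_*^{-1}u$ both equal the outgoing wave with trace $u$, so they have the same far field. By \eqref{eq:lossless}, $\int_S\overline u\,Qu$ is real. Thus $Q$ is both Hermitian and symmetric, hence real. Injectivity follows from $I-\cS Q=\cS\cS_*^{-1}$. On $S\times S$, identity \eqref{eq:Q} is $\cS_*-\cS=\cS Q\cS_*$. It extends by uniqueness for the exterior Dirichlet problem in each variable.
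\end{proof}

\noindent We return to the data of Theorem \ref{th:main}. We fix $R\in(R_0,R_1)$ which is exceptional for none of the kernels $G_*$, $k\in\K$, and set for $n\ge1$
\[
r_n=R-2^{-n}(R-R_0),\qquad t_n=\frac{r_{n+1}-r_n}5,\qquad A_n=\{r_n<|x|<r_{n+1}\}.
\]
Differences of kernels are measured with
\[
|H|_n=\sup\{|H(x,y)|\;;\ r_n<|x|,|y|\le2R_1\}.
\]
From now on, constants may also depend on $R_0$, $R$ and the kernels $G_*$ for $k\in\K_0$, where $\K_0$ is a finite subset of $\K$.

\subsection{Addition of a layer of pipes}

Let $\Gamma\subset B_{r_n}$ be a finite network with Green function $G=\Phi+G_s$. Adding finitely many pipes in $A_n$ gives a network $\Gamma'$, with Green function $G'$. For a wave $u$ in $A_n$, let $Wu\in\mH^1(B\setminus\Gamma')$ be the outgoing field such that $\partial_\nu Wu=0$ on $\Gamma$ and $\partial_\nu(u+Wu)=0$ on the new pipes. If $u$ is a total field for $\Gamma$ with no source in $A_n$, then $u+Wu$ is the corresponding total field for $\Gamma'$.

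Let $E$ be the smallest constant such that $\|u_s\|_{\mH^1(B\setminus\Gamma)}\le E\sup_{B_{r_n}}|u_i|$ for all waves $u_i$ in $B_{r_n}$. Define $E'$ similarly with $\Gamma'$ and $r_{n+1}$. We say that the layer is \emph{quiet} at $k$ if, for every wave $u$ in $A_n$,
\begin{equation}\label{eq:quiet}
\|Wu\|_{\mH^1(B\setminus\Gamma')}\le4^{-n}(1+E)\|u\|_{\mL^2(A_n)},\qquad\mbox{and}\qquad E'\le E+4^{-n}(1+E).
\end{equation}

\medskip\noindent\textbf{Placement of the pipes.} Write $t=t_n$ and take $S=S_\varrho$ with $r_n+2t\le\varrho\le r_n+3t$. Suppose that a continuous real symmetric kernel $Q_\kappa$ on $S\times S$ is given for some or all $\kappa\in\K_0$. For $h>0$ close to zero, consider the Voronoi cells $\Sigma_1,\dots,\Sigma_M$ of a maximal $h$-separated subset of $S$. Then $M\le Ch^{-2}$. To each index $p=(\kappa,i,j,\pm)$ we attach two nodes $x_p\in\Sigma_i$, $y_p\in\Sigma_j$, and we set
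\[
\mu_p=\delta_{x_p}\pm\delta_{y_p},\qquad\lambda_p=\pm\frac14\iint_{\Sigma_i\times\Sigma_j}Q_\kappa.
\]
Each cell contains a cap of radius $h/2$ and receives at most $Ch^{-2}$ nodes. We can therefore keep all nodes at mutual distance at least $h^2/C$. Note that $|\lambda_p|\le Ch^4\|Q_\kappa\|_\infty$. For a fixed $\kappa$ and continuous $v$, $v'$,
\begin{equation}\label{eq:quadrature}
\Big|\sum_{i,j,\pm}\lambda_p\langle\mu_p,v\rangle\langle\mu_p,v'\rangle-\int_Sv\,Q_\kappa v'\Big|\le C\|Q_\kappa\|_\infty\big(\|v\|_\infty\operatorname{osc}v'+\|v'\|_\infty\operatorname{osc}v\big),
\end{equation}
where $\operatorname{osc}$ is the largest oscillation on a cell. Indeed, by polarization and the symmetry of $Q_\kappa$, the left hand side vanishes for functions which are constant on each cell.

By Proposition \ref{prop:routing}, we can join $x_p$ to $y_p$ by $N$-arcs, with $N\le C(ht)^{-C}$, whose sleeves $U_p$ lie in $\{r_n+t<|x|<r_n+4t\}$ at mutual distance at least $1/N$. We may assume that $N\ge1/(ht)$. Along each arc we put the pipe of radius $a$ provided by Proposition \ref{prop:pipe} for $(\kappa,\lambda_p,\mu_p)$. We write $\cF_p$ and $\sigma_p$ for the corresponding quantities.

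\medskip\noindent\textbf{Multiple scattering.} Suppose that bounded waves $v_p$ in $U_p$ satisfy
\begin{equation}\label{eq:multiple}
v_p=u+\sum_{p'\ne p}\Phi\cF_{p'}v_{p'}+\sum_{p'}G_s\cF_{p'}v_{p'}\qquad\mbox{in }U_p.
\end{equation}
Then
\begin{equation}\label{eq:W}
Wu=\sum_pG\cF_pv_p.
\end{equation}
Indeed, this sum is outgoing and satisfies the Neumann condition on $\Gamma$. Added to $u$, it equals $v_p+\Phi\cF_pv_p$ in $U_p$, which satisfies the Neumann condition on the pipe. Since $G_s\cF_pv_p$ is the field scattered by $\Gamma$ for the incident wave $\Phi\cF_pv_p$, we also have
\begin{equation}\label{eq:Wenergy}
\|Wu\|_{\mH^1(B\setminus\Gamma')}\le\sum_p\Big(\|\Phi\cF_pv_p\|_{\mH^1(B\setminus\Gamma')}+E\,\sup_{B_{r_n}}|\Phi\cF_pv_p|\Big).
\end{equation}

\medskip
We use two kinds of layers. The first removes an error of arbitrary size at one wavenumber, with no control of the energy at that wavenumber.

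\begin{proposition}\label{prop:large}
Let $\Gamma\subset B_{r_n}$ be a finite network, let $\kappa\in\K_0$ and let $\eps>0$. There is a layer in $A_n$, of area at most $4^{-n}$, such that $|G'-G_*|_{n+1}\le\eps$ at the wavenumber $\kappa$. At every other wavenumber of $\K_0$, this layer is quiet and $|G'-G|_{n+1}\le\eps$.
\end{proposition}
\begin{proof}
At the wavenumber $\kappa$, choose $\varrho$ exceptional for neither $G$ nor $G_*$. We use only the pipes associated with the kernel $Q_\kappa=Q$ of Lemma \ref{lem:Q}. In this proof, the constants may depend on $\Gamma$ and $n$.

Let $h$ be fixed and let $a\to0$. The area tends to zero. For $k\ne\kappa$, we have $\sigma_p=0$ and both bounds in \eqref{eq:pipe} tend to zero. So \eqref{eq:multiple} is solved by a Neumann series, and the assertions for these wavenumbers follow from \eqref{eq:W} and \eqref{eq:Wenergy}. For $k=\kappa$, system \eqref{eq:multiple} converges in operator norm to the system in which $\cF_pv$ is replaced by $\sigma_p\langle\mu_p,v\rangle\mu_p$. This limit system is equivalent to a finite one for the values $V_h$ of the functions $v_p$ at their own nodes:
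\[
V_h-K_hV_h=u,\qquad K_hV=\sum_{p'\ne p}\sigma_{p'}\langle\mu_{p'},V\rangle\,\Phi\mu_{p'}+\sum_{p'}\sigma_{p'}\langle\mu_{p'},V\rangle\,G_s\mu_{p'}\quad\mbox{at }x_p,\ y_p.
\]
We now study it as $h\to0$, in the maximum norm on the nodes.

Let $G_\eta$ be the product of $G$ with a continuous cut-off which vanishes near the diagonal of $S\times S$ and equals one for $|x-x'|\ge\eta$. For $\|V\|_\infty\le1$, the measure $\nu_V=\sum_p\sigma_p\langle\mu_p,V\rangle\mu_p$ has mass at most $Ch^4$ at each node. The separation of the nodes gives $\sum_{0<|x'-x|<\eta}h^4/|x-x'|\le C\eta$, the sum being over the nodes $x'$ near a given node $x$. Hence
\begin{equation}\label{eq:trunc}
\|K_hV-G_\eta\nu_V\|_\infty\le C(\eta+h^2).
\end{equation}
Moreover $\sum_p|\sigma_p-\lambda_p|\le Ch^4$. With \eqref{eq:quadrature}, this proves that $\|K_hV-\cS QV\|_\infty\to0$ for $V\in\mathcal C(S)$, uniformly on compact subsets of $\mathcal C(S)$.

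We claim that $(I-K_h)^{-1}$ exists and stays bounded as $h\to0$. Otherwise there is a sequence with $\|V_h\|_\infty=1$ and $\|V_h-K_hV_h\|_\infty\to0$. After extraction, the measures $\nu_{V_h}$ converge weakly to some $\nu$. Then $G_\eta\nu_{V_h}\to G_\eta\nu$ uniformly on $S$, and \eqref{eq:trunc} gives $\limsup_h\|V_h-G_\eta\nu\|_\infty\le C\eta$. The nodes become dense in $S$. It follows that $G_\eta\nu$ converges in $\mathcal C(S)$, as $\eta\to0$, to a function $V$ such that $\|V_h-V\|_\infty\to0$. Thus $V\ne0$ and $V=\cS QV$, which contradicts Lemma \ref{lem:Q}.

Take $u=G(\cdot,y)$ with $r_{n+1}\le|y|\le2R_1$. By \eqref{eq:Q}, the function $V=G_*(\cdot,y)$ solves $V-\cS QV=u$. Therefore $\|V_h-V\|_\infty\to0$, uniformly in $y$. By \eqref{eq:W}, \eqref{eq:quadrature} and \eqref{eq:Q} again, $\lim_{h\to0}\lim_{a\to0}|G'-G_*|_{n+1}=0$. It remains to choose first $h$, then $a$.
\end{proof}

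\noindent The second kind of layer reduces an error which is already small, at all wavenumbers of $\K_0$ simultaneously and at little cost in energy.

\begin{proposition}\label{prop:small}
There are $\beta\in(0,1)$, $C_0\ge1$ and $n_0\ge1/\beta$, depending on $\K_0$, with the following property. Let $n\ge n_0$, let $0<\eps\le2^{-C_0n}$, and let $\Gamma\subset B_{r_n}$ be a finite network such that $|G-G_*|_n\le\eps$ for all $k\in\K_0$. Then there is a layer in $A_n$, of area at most $4^{-n}$, which for all $k\in\K_0$ is quiet and satisfies
\[
|G'-G_*|_{n+1}\le\eps^{1+\beta}.
\]
\end{proposition}
\begin{proof}
No constant below depends on $\Gamma$, $n$ or $\eps$. Note that $|G_s|_n\le C$. Take $\varrho=r_n+2t$. Transported to the unit sphere, $\cS_*:\mH^2\to\mH^3$ is norm continuous in $\varrho$. For the part due to $\Phi$, this follows from \eqref{eq:Bessel}, since its eigenvalues are $ik\varrho^2j_l(k\varrho)h_l^{(1)}(k\varrho)$. As $R$ is not exceptional, $\cS_*^{-1}$ is uniformly bounded for $n\ge n_0$.

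By interior estimates, the derivatives of order $j$ of $G-G_*$ are bounded by $Ct^{-j}\eps$ on $S\times S$. Hence $\cS^{-1}:\mH^3\to\mH^2$ is also uniformly bounded if $C_0$ is large. The kernel $Q_k$ of Lemma \ref{lem:Q} is obtained by applying $\cS^{-1}$ and $\cS_*^{-1}$ to the two variables of $G_*-G$. Since $\mH^2(S)\subset\mathcal C(S)$, we get
\[
\|Q_k\|_\infty\le Ct^{-6}\eps.
\]
We use the pipes associated with all the kernels $Q_k$, $k\in\K_0$, with
\[
a=\eps^{2/3},\qquad h=\eps^{2\beta}.
\]
The exponent $\beta$ will be fixed at the end, so that $\eps^{1/3}$ is small in the sense of Section \ref{sec:pipe}. The number of pipes and all powers of $1/t$ can be absorbed in the sign $\lesssim$. Thus $|\lambda_p|\lesssim\eps$, and the area of the layer is $O(\eps^{2/3})$.

Fix $k\in\K_0$. Set $\lambda_p^k=\lambda_p$ if the design wavenumber of the pipe $p$ is $k$, and $\lambda_p^k=0$ otherwise. For waves $v$, $v'$ bounded by one in $U_p$, estimate \eqref{eq:pipe} becomes
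\begin{equation}\label{eq:pipeeps}
\langle\cF_pv,v'\rangle=\lambda_p^k\langle\mu_p,v\rangle\langle\mu_p,v'\rangle+O(\eps^{4/3})=O(\eps),\qquad\|\Phi\cF_pv\|_{\mH^1(B\setminus\Gamma')}\lesssim\eps^{1/3}.
\end{equation}
Let $\mathcal U$ be the union of the sleeves. By \eqref{eq:pipeeps}, a Neumann series solves \eqref{eq:multiple}, and $\sup_{U_p}|v_p-u|\lesssim\eps\sup_{\mathcal U}|u|$. Taking $u=G(\cdot,y)$ in \eqref{eq:W}, we find for $r_{n+1}<|x|,|y|\le2R_1$
\[
G'(x,y)=G(x,y)+\sum_p\lambda_p^k\langle\mu_p,G(x,\cdot)\rangle\langle\mu_p,G(\cdot,y)\rangle+O(\eps^{4/3}).
\]
In the sum we may replace $G(\cdot,y)$ by $G_*(\cdot,y)$, at the cost of $O(\eps^2)$. Then \eqref{eq:quadrature} and \eqref{eq:Q} give
\begin{equation}\label{eq:newerror}
|G'-G_*|_{n+1}\le Ct^{-C}h\,\eps+O(\eps^{4/3}).
\end{equation}

We turn to the energy. By \eqref{eq:Wenergy} and \eqref{eq:pipeeps},
\[
\|Wu\|_{\mH^1(B\setminus\Gamma')}\lesssim\eps^{1/3}(1+E)\sup_{\mathcal U}|u|,
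\]
and $\sup_{\mathcal U}|u|\le Ct^{-3/2}\|u\|_{\mL^2(A_n)}$. Suppose now that $u=u_i+u_s$, where $u_i$ is a wave bounded by one in $B_{r_{n+1}}$. Take a cut-off $\chi$ equal to one in $B_{r_n+t}$ and supported in $B_{r_n+2t}$. Then
\begin{equation}\label{eq:source}
\chi u_i=\Phi g\quad\mbox{ and }\quad u_s=G_sg,\qquad\mbox{with }g=-(\Delta+k^2)(\chi u_i).
\end{equation}
Since $|g|\le Ct^{-2}$ and $|G_s|_n\le C$, we have $\sup_{\mathcal U}|u|\le Ct^{-2}$, a bound which does not involve $E$. Hence both inequalities of \eqref{eq:quiet} hold with $O(\eps^{1/3})$ in place of $4^{-n}$.

Finally, all the implicit constants and the inverses of all the smallness thresholds are bounded by $C_1(ht)^{-C_1}$, where $C_1$ does not depend on $\beta$. We take $\beta=1/(6C_1+6)$, so that
\[
C_1(ht)^{-C_1}\eps^{1/3}=C_1t^{-C_1}\eps^{2\beta}.
\]
The right hand side of \eqref{eq:newerror} is then at most $Ct^{-C}\eps^{1+2\beta}$. The area and the factors in \eqref{eq:quiet} are at most $Ct^{-C}\eps^{2\beta}$. Since $t$ is a fixed multiple of $2^{-n}$, a large $C_0$ ensures that $Ct^{-C}\eps^\beta\le4^{-n}$. This justifies the smallness assumptions and proves the proposition.
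\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The iteration.} Enumerate $\K=\{k_1,k_2,\dots\}$. Let $\beta_j$, $C_j$, $n_j$ be the constants of Proposition \ref{prop:small} for the set $\K_j=\{k_1,\dots,k_j\}$. We construct increasing finite networks $\Gamma_n\subset B_{r_n}$, with Green functions $G_n$, in successive phases. We start from $\Gamma_n=\Gamma_0$ at an index $n\ge n_1$ such that $\sum_{n'\ge n}4^{-n'}<\delta$.

Phase $j$ begins at an index $n\ge n_j$ such that
\begin{equation}\label{eq:phase}
|G_n-G_*|_n\le\tfrac12\,2^{-C_j(n+1)}\qquad\mbox{for all }k\in\K_{j-1}.
\end{equation}
This condition is void for $j=1$. We apply Proposition \ref{prop:large} with $\K_0=\K_j$ and $\kappa=k_j$ to obtain $\Gamma_{n+1}$ such that
\[
|G_{n+1}-G_*|_{n+1}\le\eps_{n+1}:=2^{-C_j(n+1)}\qquad\mbox{for all }k\in\K_j.
\]
We then apply Proposition \ref{prop:small} repeatedly, with $\eps_{n'+1}=\eps_{n'}^{1+\beta_j}$. Its hypothesis $\eps_{n'}\le2^{-C_jn'}$ is preserved because $\beta_jn'\ge1$. The errors decay faster than any exponential of $n'$. After finitely many layers the conditions for phase $j+1$ are therefore met, and we start that phase. If $\K$ is finite, the last phase goes on forever.

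Let $\Gamma=\bigcup_n\Gamma_n$. This is a network satisfying i). For each $k\in\K$, we have $|G_n-G_*|_n\to0$, and all but finitely many layers are quiet at $k$.

\medskip\noindent\emph{Existence.} Fix $k\in\K$, and let $E_n$ be the constant $E$ for $\Gamma_n$. For large $n$, we have $1+E_{n+1}\le(1+4^{-n})(1+E_n)$, so $(E_n)$ is bounded. Let $u_i$ be a wave near $\overline{B_R}$, let $u_{s,n}$ be the field scattered by $\Gamma_n$, and set $u_n=u_i+u_{s,n}$. For large $n$, the first inequality of \eqref{eq:quiet} gives
\begin{equation}\label{eq:Cauchy}
\|u_{s,n+1}-u_{s,n}\|_{\mV(\Gamma)}\le C4^{-n}\|u_n\|_{\mL^2(B_R)}.
\end{equation}
It follows first that $(u_n)$ is bounded in $\mL^2(B_R)$, and then that $(u_{s,n})$ converges in $\mV(\Gamma)$. The limit $u_s$ satisfies \eqref{eq:direct} for all test functions in $\bigcup_n\mH^1(B\setminus\Gamma_n)$, hence in $\mV(\Gamma)$ by density.

\medskip\noindent\emph{Uniqueness.} Let $g\in\mL^2(B)$ have compact support in $B_R$. Let $w_n\in\mH^1(B\setminus\Gamma_n)$ solve $b(w_n,\vf)=\int_Bg\vf$ for all $\vf$ in this space. For large $n$, $w_n$ is a wave in $A_n$ and $w_{n+1}=w_n+Ww_n$. As in \eqref{eq:Cauchy}, $(w_n)$ converges to some $w$ such that $b(w,\vf)=\int_Bg\vf$ for all $\vf\in\mV(\Gamma)$. If $u\in\mV(\Gamma)$ solves the homogeneous problem, then $\int_Bgu=b(u,w)=0$. So $u=0$ in $B_R$. Outside $\overline{B_R}$, $u$ vanishes by \eqref{eq:DtN} and the Rellich lemma. Thus $k$ is regular for $\Gamma$.

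\medskip\noindent\emph{The far field operator.} We use \eqref{eq:source} with a fixed cut-off equal to one near $\overline{B_R}$. Then $u_{s,n}=(G_n-\Phi)g$, and in the limit
\[
u_s=(G_*-\Phi)g\qquad\mbox{outside }\overline{B_R}.
\]
This field vanishes if $F_*(k)=0$. In general, for $u_i=\mathsf j_{\alpha'}$, the identity $\Phi g=\mathsf j_{\alpha'}$ in $B_R$ gives $ik\int g\,\mathsf h_\alpha=\delta_{\alpha\alpha'}$. Hence $u_s=\sum_\alpha T_{\alpha\alpha'}\mathsf h_\alpha$, which means that $F_\Gamma(k)=F_*(k)$. Finally, $g$ stays bounded when $u_i$ runs over the Herglotz waves with density of norm one. So $u_{s,n}\to u_s$ uniformly on $\partial B$ and uniformly over these waves. This proves that $F_{\Gamma_n}(k)\to F_*(k)$ in operator norm.
\end{proof}

\begin{remark}
The initial network enters the proof only through its Green function and the well-posedness of its scattering problem. It can be replaced by a smooth sound hard obstacle with connected complement. Taking a rigid ball and $F_*=0$, we obtain a perfect cloak which does not depend on what is placed inside the ball. We make no claim about the behaviour of $\Gamma$ at wavenumbers outside $\K$.
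\end{remark}

\section{Consequences for the inverse problem}\label{sec:cons}

\subsection{Range of the far field map and crack density}

Proposition \ref{prop:nec} and Theorem \ref{th:main} together characterize the data at a fixed frequency.

\begin{corollary}
Let $k,R_1>0$. An operator $F$ is the far field operator of a network whose closure lies in $B_{R_1}$, and for which $k$ is regular, if and only if $F$ is admissible for $(k,r)$ for some $r<R_1$. In that case, $F$ is produced by a network whose intersection with $B_r$ is any prescribed finite network contained in $B_r$.
\end{corollary}

\noindent For finite networks, we obtain the closure of the set of data.

\begin{corollary}\label{cor:finite}
Let $k_1,\dots,k_M$ be distinct wavenumbers, let $\Gamma_0\subset B_{R_0}$ be a finite network, and let $R_1>R_0$ and $\delta>0$. Consider the finite networks $\Gamma$ obtained by adding to $\Gamma_0$ cracks of total area less than $\delta$ in $\{R_0<|x|<R_1\}$. The norm closure of the set of their data $(F_\Gamma(k_1),\dots,F_\Gamma(k_M))$ consists of all $M$-tuples of compact operators satisfying reciprocity and conservation of energy. In particular, it does not depend on $\Gamma_0$.
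\end{corollary}
\begin{proof}
Compactness, reciprocity and conservation of energy are preserved by norm limits. Conversely, let $T$ be compact and symmetric, with $I+2T$ unitary. The operator $H=\arg(I+2T)$ is compact, Hermitian and symmetric, hence real, and $I+2T=e^{iH}$. Replace $H$ by its finite sections. This approximates $T$ in norm by matrices with finitely many non zero entries, which satisfy all the conditions of Definition \ref{def:adm}. We conclude with item iii) of Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Take for $\Gamma_0$ a network of arbitrarily large area in a window $\Omega\subset B_{R_0}$. At any positive noise level, its data can be made indistinguishable from those of the intact medium by adding cracks of arbitrarily small area outside $\Omega$. Conversely, a network of arbitrarily small area which does not meet $\Omega$ can imitate a heavily damaged window. Thus a continuous function of data at finitely many frequencies gives neither an upper bound nor a positive lower bound for the area of $\Gamma\cap\Omega$ valid for all finite networks. This does not contradict \cite{ACHN}, whose theorems concern exact data for a fixed finite network.
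\end{remark}

\subsection{The set of invisible wavenumbers}

The accumulation of the cracks on a separating set cannot be avoided in Theorem \ref{th:main}. Indeed, suppose that $\R^3\setminus\Gbar$ is connected and that $F_\Gamma(k)=0$. The Rellich lemma then forces every plane wave to satisfy the Neumann condition on $\Gamma$, so $\Gamma$ is empty.

We now show that the countability of $\K$ cannot be relaxed either. That passivity limits the bandwidth of a cloak is a familiar principle (see \cite{CaMi}). Here it takes the form of an orthogonality relation.

\begin{theorem}\label{th:count}
Let $\Gamma$ be a network and let $\theta\in\Sph$ be such that $\theta\cdot\nu$ does not vanish identically on $\Gamma$. There are at most countably many $k>0$ for which \eqref{eq:direct}, with $u_i=e^{ik\theta\cdot x}$, has a solution such that $u_s^\infty=0$. Consequently, given $\K\subset(0,+\infty)$, there is a non empty network with $F_\Gamma(k)=0$ for all $k\in\K$ if and only if $\K$ is at most countable.
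\end{theorem}
\begin{proof}
Fix $r$ with $\Gbar\subset B_r$ and $\overline{B_r}\subset B$. For such a wavenumber $k$, set $w=e^{-ik\theta\cdot x}(u_i+u_s)$. By the Rellich lemma, $w=1$ outside $B_r$. Write $\partial_\theta=\theta\cdot\nabla$, the gradient being taken off $\Gbar$. Testing \eqref{eq:direct} with $e^{-ik\theta\cdot x}\vf$, we see that the terms in $k^2$ cancel:
\begin{equation}\label{eq:pencil}
\int_B\nabla w\cdot\nabla\vf+ik\int_B\big(w\,\partial_\theta\vf-\vf\,\partial_\theta w\big)=0
\end{equation}
for all $\vf\in\mV(\Gamma)$ with compact support in $B$.

Let $w'$ correspond to another such wavenumber $k'$. Take $\vf=\chi\overline{w'}$, with $\chi\in\mathcal C_c^\infty(B)$ equal to one in $B_r$. Since $\int_B\partial_\theta\chi=0$, we get $X+ikY=0$, where
\[
X=\int_B\nabla w\cdot\nabla\overline{w'},\qquad Y=\int_B\big(w\,\partial_\theta\overline{w'}-\overline{w'}\,\partial_\theta w\big).
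\]
Exchanging $w$ and $w'$ and conjugating gives $X+ik'Y=0$. Hence $X=0$. The gradients associated with distinct wavenumbers are thus orthogonal in the separable space $\mL^2(B)^3$.

It remains to see that they are non zero. If $\nabla w=0$, then \eqref{eq:pencil} reduces to $\int_Bw\,\partial_\theta\vf=0$. For smooth $\vf$, this says that the distribution $w$ is invariant in the direction $\theta$, so $w=1$ almost everywhere. We now take $\vf$ supported near an interior point of a crack, with an arbitrary smooth jump $[\vf]$. We obtain $\int_\Gamma[\vf]\,\theta\cdot\nu=0$. Hence $\theta\cdot\nu=0$ on $\Gamma$, contrary to the assumption.

A non empty network always admits a direction $\theta$ as in the statement. The last assertion therefore follows from the first one and from Theorem \ref{th:main}.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

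We prove here the two auxiliary facts used in Section \ref{sec:constr}, and we compare $\mV(\Gamma)$ with the energy space of fracture mechanics.

\begin{proposition}\label{prop:radii}
A lossless kernel has at most countably many exceptional radii.
\end{proposition}
\begin{proof}
Let $\cS f=0$. By symmetry and \eqref{eq:lossless}, the operator with kernel $\Im G$ is non negative, and its quadratic form vanishes at $f$. So this operator annihilates $f$, and then so does the operator with kernel $\Re G$. For each exceptional radius $\varrho$, we can therefore choose a real smooth $f_\varrho$ in the null space, normalized in $\mL^2(\Sph)$ after rescaling. The field $Gf_\varrho$ vanishes on and outside $S_\varrho$. By the jump relation, its radial derivative on the inner side of $S_\varrho$ is $f_\varrho$. For exceptional radii $\varrho'<\varrho$, symmetry gives
\begin{equation}\label{eq:orth}
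\int_{S_{\varrho'}}f_{\varrho'}\,Gf_\varrho=\int_{S_\varrho}f_\varrho\,Gf_{\varrho'}=0.
\end{equation}
For each $\mathcal O$ in a countable base of open sets of $\mL^2(\Sph)$, the set $\{\varrho\,;\,f_\varrho\in\mathcal O\}$ has at most countably many points isolated from the left. If there were uncountably many exceptional radii, we could thus find one of them, $\varrho$, and a sequence of exceptional radii $\varrho'<\varrho$ with $\varrho'\to\varrho$ and $f_{\varrho'}\to f_\varrho$. Dividing \eqref{eq:orth} by $\varrho'-\varrho$ and passing to the limit would give $\int_{S_\varrho}f_\varrho^2=0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:routing}
Let $R_0\le\varrho-t<\varrho+t\le R_1$ and $\ell>10R_1$. Let $x_p,y_p$, $1\le p\le M$, be points of $S_\varrho$ at mutual distance at least $d$. There are $N$-arcs with ends $x_p$, $y_p$ whose sleeves lie in $\{\varrho-t<|x|<\varrho+t\}$ at mutual distance at least $1/N$. Here $N\le C(dt)^{-C}$, and $C$ depends only on $R_0$, $R_1$ and $\ell$.
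\end{proposition}
\begin{proof}
We have $M\le Cd^{-2}$. Since the points lie on $S_\varrho$, each point other than $x_p$, $y_p$ is at distance at least $d^2/(2\varrho)$ from the line $(x_py_p)$. Among the planes containing this line, choose one making an angle at least $\pi/(4M)$ with each plane that contains the line and another of the points. It cuts $S_\varrho$ along a circle through $x_p$ and $y_p$, at distance at least $d^4/C$ from the other points.

Set $\varrho_p=\varrho+t(1+p/M)/4$. From $x_p$, go radially to $S_{\varrho_p}$, follow the dilated shorter arc of this circle, and come back radially to $y_p$. These paths have length less than $5R_1$. Since the levels $\varrho_p$ differ by at least $t/(4M)$, the paths are at mutual distance at least $d_1=d^4t/C$.

Round the two corners at the scale $d_1/10$, and prolong the paths radially inwards by $d_1$. Replace the middle third of the first radial leg by the graph of a smoothly cut off sinusoid, with frequency $C'/(d_1t)$ and amplitude between $0$ and $d_1/10$. If $C'$ is large, the length from $x_p$ to $y_p$ exceeds $\ell$ for the largest amplitude. By continuity, it equals $\ell$ for some amplitude.

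The curvature of each resulting curve, and the ratio of arc length to chord length on it, are bounded by some $K\le C(dt)^{-C}$. The normal discs of radius $1/(CK^2)$ of such a curve are pairwise disjoint. It suffices to take $N=CK^2+10/d_1$.
\end{proof}

\begin{proposition}\label{prop:SBV}
Let $\Gamma$ be the network built in the proof of Theorem \ref{th:main}. A bounded function $\vf$ belongs to $\mV(\Gamma)$ if and only if $\vf\in\mathrm{SBV}(B)$, its approximate gradient is in $\mL^2(B)^3$, and its jump set is contained in $\Gamma$ up to a set of zero area.
\end{proposition}
\begin{proof}
Let $\vf\in\mV(\Gamma)$ be bounded. By truncation, it is a limit of uniformly bounded functions $\vf_n\in\mH^1(B\setminus\Gamma_n)$. The singular parts of their derivatives are dominated by a fixed multiple of the area measure of $\Gamma$, and this property passes to the limit.

Conversely, let $\vf$ have the stated properties. Let $\vf_+\in\mH^1(B)$ be a bounded extension of $\vf|_{B\setminus\overline{B_R}}$. The shell $A'_n=\{r_n<|x|<r_n+t_n\}$ contains no crack. Take a cut-off $\chi_n$ equal to one in $B_{r_n}$ and to zero outside $B_{r_n+t_n}$, with $|\nabla\chi_n|\le C/t_n$. Then $\vf_n=\chi_n\vf+(1-\chi_n)\vf_+$ belongs to $\mH^1(B\setminus\Gamma_n)$.

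The rays from the origin which meet $\Gamma\setminus\Gamma_n$ have directions in a set of measure at most $C4^{-n}$. On almost every other ray, the slicing property of $\mathrm{SBV}$ functions \cite[Section 3.11]{AFP} shows that $\vf-\vf_+$ is absolutely continuous for $|x|>r_n$. It vanishes for $|x|>R=r_n+10t_n$. Therefore
\[
t_n^{-2}\int_{A'_n}|\vf-\vf_+|^2\le C\int_{r_n<|x|<R}|\nabla(\vf-\vf_+)|^2+C\,\frac{4^{-n}}{t_n}\longrightarrow0.
\]
Hence $\vf_n\to\vf$ in $\mH^1(B\setminus\Gbar)$, and $\vf\in\mV(\Gamma)$.
\end{proof}

\end{document}
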